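\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\rank}{rank}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}

\title{A short proof of mesoscopic universality\\ for orthogonal polynomial ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Breuer and Duits proved that two orthogonal polynomial ensembles with close recurrence coefficients have the same mesoscopic fluctuations. We give a short proof. For suitable rational test functions, each cumulant of order at least two is the trace of an operator of bounded rank. It therefore suffices to compare these operators in norm, and one linear cutoff does this. We reach general test functions through a sub-Gaussian bound that holds for every orthogonal polynomial ensemble. The proof needs neither of the two regularity hypotheses of the original theorem, and it allows a weaker rate of convergence. We also deduce the mesoscopic central limit theorem.
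\end{abstract}

\section{Introduction}

All measures in this paper are positive Borel measures on $\R$ with finite moments and infinite support. The orthonormal polynomials of such a measure $\mu$ satisfy
\[
xp_k=a_{k+1}p_{k+1}+b_{k+1}p_k+a_kp_{k-1},\qquad a_0=0 .
\]
The \emph{orthogonal polynomial ensemble} of size $n$ is the probability measure on $\R^n$ proportional to $\prod_{i<j}(x_i-x_j)^2\prod_j d\mu(x_j)$. Fix $x_0\in\R$ and $0<\alpha<1$, and write
\[
X_n(g)=\sum_{j=1}^n g(x_j),\qquad f_n(x)=f\bigl(n^\alpha(x-x_0)\bigr),\qquad Y_n(f)=X_n(f_n)-\E X_n(f_n).
\]
Test functions $f$ are real-valued. A superscript $0$ marks the corresponding objects for a second measure $\mu_0$.

\subsection*{Previous results}

The main theorem of Breuer and Duits \cite[Theorem 1.2]{BD} is the following. (We follow the arXiv version of \cite{BD}.)

\begin{thmA}
Let $\mu,\mu_0$ have bounded recurrence coefficients. Suppose that on a neighbourhood of $x_0$,
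\begin{enumerate}
\item[(i)] $\mu_0$ is absolutely continuous with bounded density, and
\item[(ii)] the polynomials $p_k^0$ are uniformly bounded.
\end{enumerate}
Suppose that $|a_k-a_k^0|+|b_k-b_k^0|=O(k^{-\beta})$ with $\alpha<\beta<1$. Then $\E Y_n(f)^m-\E Y_n^0(f)^m\to0$ for all $f\in C^1_c(\R)$ and $m\ge1$.
\end{thmA}

Boundedness of the coefficients is not written in the statement in \cite{BD}, but it is assumed in the proof (Propositions 2.3, 3.3 and 5.2 there). Some such assumption is necessary: the appendix shows that the statement is false with no restriction on the growth of $a_k$.

From Theorem A, Breuer and Duits deduce a central limit theorem when $a_k$ and $b_k$ converge at rate $O(k^{-\beta})$, and in particular for modified Jacobi weights \cite[Theorems 1.3 and 1.1]{BD}. For the classical compact groups such a theorem is due to Soshnikov \cite{So}.

The proof in \cite{BD} uses the Combes--Thomas estimate to replace resolvents by band matrices, and compares these in trace norm using (i) and (ii). It then reaches $C_c^1(\R)$ through Green's function bounds and Beurling's Tauberian theorem. This scheme has since been adapted to the unit circle \cite{BO}, to sparse perturbations \cite{Of}, and to spectral edges \cite{Li}. Lambert \cite{La} obtains mesoscopic central limit theorems in another way, from asymptotics of the correlation kernel, which Theorem A does not assume. I know of no earlier proof of Theorem A that is simpler than the original.

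\subsection*{What is new}

\begin{theorem}\label{main}
Suppose that, as $k\to+\infty$,
\begin{equation}\label{H}
a_k^0=o(k^{1-\alpha}),\qquad |a_k-a_k^0|+|b_k-b_k^0|=o(k^{-\alpha}).
\end{equation}
Then $\E Y_n(f)^m-\E Y_n^0(f)^m\to0$ for all $x_0\in\R$, $f\in C_c^1(\R)$ and $m\ge1$.
\end{theorem}

This contains Theorem A. Hypotheses (i) and (ii) are dropped, the rate is weaker, and the coefficients may be unbounded.

\begin{theorem}\label{clt}
Suppose that $a_k=a+o(k^{-\alpha})$ and $b_k=b+o(k^{-\alpha})$, where $a>0$, and let $|x_0-b|<2a$. Then for $f\in C^1_c(\R)$, the variable $Y_n(f)$ converges in moments, and hence in distribution, to $N(0,\sigma_f^2)$, where
\[
\sigma_f^2=\frac1{4\pi^2}\iint\Bigl(\frac{f(x)-f(y)}{x-y}\Bigr)^2dx\,dy .
\]
\end{theorem}

This contains \cite[Theorem 1.3]{BD}. As in \cite{BD}, it applies for every $\alpha\in(0,1)$ to the weights $h(x)(1-x)^{\gamma_1}(1+x)^{\gamma_2}$ on $[-1,1]$, with $\gamma_1,\gamma_2>-1$ and $h$ positive and analytic on $[-1,1]$. Indeed, these have $a_k=\frac12+O(k^{-2})$ and $b_k=O(k^{-2})$ by \cite[Theorem 1.10]{KMVV}.

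The main contribution is the proof, which rests on two short lemmas, Lemmas \ref{subg} and \ref{comp}. It uses no estimate on individual resolvent entries, no band truncation and no Tauberian theorem. For Theorem \ref{main} we quote only Andr\'eief's identity, Fej\'er's theorem and Carleman's criterion. For Theorem \ref{clt} we also quote the Baker--Campbell--Hausdorff theorem.

Several ideas are borrowed. The cumulant expansion in Section \ref{s:cum} comes from \cite{So,BDN}. Writing it with Jacobi matrices, and starting from rational test functions, comes from \cite{BDC,BD}. The seminorm in Section \ref{s:subg} is half the weighted Lipschitz norm of \cite{DJ,BD}, and the reduction of a variance to that of one resolvent is in \cite{BD}. Tilting the measure is a standard device; see for example \cite{Pa}. The factorization in Section \ref{s:clt} is the one behind operator proofs of the strong Szeg\H{o} theorem \cite{Wi}, and a variant is used in \cite{BDC,BD}.

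\section{Cumulants}\label{s:cum}

Let $F$ be a bounded operator on a Hilbert space, $P$ an orthogonal projection, and $Q=1-P$. A \emph{mixed word} is a finite product of the letters $F,P,Q$ in which both $P$ and $Q$ occur. For small $t$, put $T=e^{tF}-1$ and define operators $C_m(F,P)$ by expanding the logarithm on $\Ran P$:
\[
\log(Pe^{tF}P)=\sum_{j\ge1}\frac{(-1)^{j+1}}{j}(PTP)^j=\sum_{m\ge1}\frac{t^m}{m!}\,C_m(F,P).
\]
Write $(PTP)^j=PT(1-Q)T\cdots(1-Q)TP$ and multiply out. The terms without $Q$ add up to $P\log(1+T)P=tPFP$. Hence
\begin{equation}\label{mixed}
\text{for $m\ge2$, \ $C_m(F,P)$ is a finite linear combination of mixed words,}
\end{equation}
where the words and their coefficients depend only on $m$. For example, $C_2(F,P)=PFQFP$.

Now let $P$ be the projection in $L^2(\mu)$ onto the polynomials of degree less than $n$. Its kernel is $K(x,y)=\sum_{k<n}p_k(x)p_k(y)$. We regard a bounded function $g$ as a multiplication operator. For real $g$, Andr\'eief's identity gives
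\[
\E e^{tX_n(g)}=\det\Bigl(\int p_jp_k\,e^{tg}\,d\mu\Bigr)_{j,k=0}^{n-1}=\det\bigl(Pe^{tg}P|_{\Ran P}\bigr).
\]
Since $\log\det=\Tr\log$, the $m$th cumulant of $X_n(g)$ is
\begin{equation}\label{cum}
\kappa_m\bigl(X_n(g)\bigr)=\Tr C_m(g,P).
\end{equation}
In particular $\Var X_n(g)=\|QgP\|_{\rm HS}^2$, where HS denotes the Hilbert--Schmidt norm. Since $\int K(x,y)^2d\mu(y)=K(x,x)$, we have, for real or complex $g$,
\begin{equation}\label{var}
\|QgP\|_{\rm HS}^2=\Tr\bigl(P|g|^2P-P\bar gPgP\bigr)=\frac12\iint|g(x)-g(y)|^2K(x,y)^2\,d\mu(x)\,d\mu(y).
\end{equation}

\section{Reduction to rational test functions}\label{s:subg}

Define the Cayley transform and an associated seminorm by
\[
u(x)=\frac{x-i}{x+i},\qquad [f]=\sup_{x\ne y}\frac{|f(x)-f(y)|}{|u(x)-u(y)|}.
\]
Since $|u|=1$ on $\R$, a function with $[f]<\infty$ is bounded.

\begin{lemma}\label{subg}
If $[f]<\infty$, then $\E e^{tY_n(f)}\le e^{t^2[f]^2/2}$ for every measure $\mu$, every $n$ and every $t\in\R$.
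\end{lemma}

\begin{proof}
We have $u_n(x)=(x-z)/(x-\bar z)$ with $z=x_0+in^{-\alpha}$. If $p\in\Ran P$ and $p(\bar z)=0$, then $u_np\in\Ran P$. Thus $Qu_nP$ has rank at most one. Its norm is at most one, so $\|Qu_nP\|_{\rm HS}\le1$. By \eqref{var},
\[
\Var X_n(f_n)\le[f]^2\,\|Qu_nP\|_{\rm HS}^2\le[f]^2 .
\]
Let $\Lambda(t)=\log\E e^{tY_n(f)}$. Then $\Lambda''(t)$ is the variance of $X_n(f_n)$ in the ensemble of the measure $e^{tf_n}d\mu$. The bound just proved holds for every measure, so $\Lambda''\le[f]^2$. As $\Lambda(0)=\Lambda'(0)=0$, the lemma follows.
\end{proof}

Taking $t=\pm1/[f]$ gives $\|Y_n(f)\|_{L^m}\le c_m[f]$, with $c_m$ depending only on $m$. Since $Y_n$ is linear, H\"older's inequality gives
\begin{equation}\label{cont}
\bigl|\E Y_n(f)^m-\E Y_n(g)^m\bigr|\le m\,c_m^m\,[f-g]\,\max([f],[g])^{m-1}
\end{equation}
for all $\mu$ and $n$. The definition of $[f]$ also gives
\begin{equation}\label{dom}
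\Bigl(\frac{f(x)-f(y)}{x-y}\Bigr)^2\le\frac{4[f]^2}{(1+x^2)(1+y^2)},
\end{equation}
so $|\sigma_f-\sigma_g|\le\sigma_{f-g}\le[f-g]$.

Let $\mathcal R$ be the space of real-valued functions that are polynomials in $u$ and $u^{-1}$. A function $f\in C^1_c(\R)$ can be written as $\psi\circ u$, with $\psi$ of class $C^1$ on the unit circle. The Fej\'er means $\psi_d$ converge to $\psi$ in $C^1$. Hence $\psi_d\circ u\in\mathcal R$ and $[f-\psi_d\circ u]\to0$. Therefore \emph{it suffices to prove Theorems \ref{main} and \ref{clt} for $f\in\mathcal R$.}

\section{Proof of Theorem \ref{main}}\label{s:main}

We work on $\ell^2(\Z)$, so that one lemma serves for both theorems. A \emph{Jacobi operator} is a self-adjoint operator $J$ that has the finitely supported sequences as a core and acts by
\[
Je_k=a_ke_{k+1}+b_ke_k+a_{k-1}e_{k-1},\qquad a_k\ge0,\quad b_k\in\R .
\]
In this section and the next, $P$ is the projection onto the coordinates $k\le n$.

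\begin{lemma}\label{comp}
Let $J,J^0$ be Jacobi operators satisfying \eqref{H}, and let $f\in\mathcal R$. Put $F=f_n(J)$ and $F^0=f_n(J^0)$. Let $W$ be a fixed mixed word in $F,P,Q$, and let $W^0$ be the same word in $F^0,P,Q$. Then the ranks of $W$ and $W^0$ are bounded independently of $n$, and $\|W-W^0\|\to0$. Consequently
\[
\Tr C_m(F,P)-\Tr C_m(F^0,P)\to0\qquad(m\ge2).
\]
\end{lemma}

\begin{proof}
Put $R=(n^\alpha(J-x_0)+i)^{-1}$ and $U=u_n(J)=1-2iR$, and define $R^0,U^0$ likewise. Then $\|R\|\le1$, $U$ is unitary, and $F$ is a fixed polynomial in $U$ and $U^{-1}$. If $D$ is a bounded diagonal matrix and the matrix $JD-DJ^0$ is bounded, then
\begin{equation}\label{res}
UD-DU^0=2i\,n^\alpha R\,(JD-DJ^0)\,R^0 .
\end{equation}
To check this, apply both sides to $(n^\alpha(J^0-x_0)+i)v$ with $v$ finitely supported. Such vectors are dense.

\emph{Rank.} The matrix $[J,P]$ has at most two nonzero entries. So \eqref{res}, for the pair $(J,J)$ and $D=P$, gives $\rank[U,P]\le2$. Taking adjoints gives $\rank[U^{-1},P]\le2$. By the Leibniz rule, $\rank[F^j,P]$ is bounded in terms of $j$ and $f$ alone. A mixed word contains a factor $QF^jP=Q[F^j,P]$ or $PF^jQ=[P,F^j]Q$ with $j\ge0$. This bounds the rank of $W$, and likewise that of $W^0$.

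\emph{Norm.} Let $\chi$ be the diagonal matrix with entries
\[
\chi_k=0\quad(k\le0),\qquad \chi_k=k/n\quad(0\le k\le n),\qquad \chi_k=1\quad(k\ge n).
\]
It commutes with $P$, and $\chi Q=Q\chi=Q$. The matrix $J\chi-\chi J^0$ is tridiagonal. Its diagonal entries are $\chi_k(b_k-b_k^0)$. Its entries at $(k,k+1)$ and $(k+1,k)$ have modulus at most
\[
\chi_{k+1}|a_k-a_k^0|+\frac1n\max_{0\le j<n}a_j^0 .
\]
For $k\ge0$ we have $n^\alpha\chi_k\le k^\alpha$, and $n^\alpha\chi_k\to0$ for each fixed $k$. So by \eqref{H} all entries are $o(n^{-\alpha})$, uniformly in $k$. Thus $\|J\chi-\chi J^0\|=o(n^{-\alpha})$.

Write $A\approx B$ if $\|A-B\|\to0$. By \eqref{res}, $U\chi\approx\chi U^0$. Multiplying by $U^{-1}$ on the left and $(U^0)^{-1}$ on the right gives $U^{-1}\chi\approx\chi(U^0)^{-1}$. Hence $F\chi\approx\chi F^0$. The pairs $(J,J)$ and $(J^0,J^0)$ also satisfy \eqref{H}, so $F\chi\approx\chi F$ and $F^0\chi\approx\chi F^0$ as well.

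All letters are bounded uniformly in $n$, so we may move $\chi$ through a word one letter at a time. Writing $W=W_1QW_2$, we obtain
\[
W=W_1Q\chi W_2\;\approx\;W\chi\;\approx\;\chi W^0\;\approx\;W_1^0\chi QW_2^0=W^0 .
\]
The last claim follows from \eqref{mixed} and the inequality $|\Tr A|\le\|A\|\rank A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{H}, $\sum_{k\ge1}1/a_k=\infty$. Under this condition, Carleman's criterion \cite[Chapter 6]{Sc} says that the Jacobi matrix of $\mu$ is essentially self-adjoint on the finitely supported sequences in $\ell^2(\Z_{>0})$. The $p_k$ are then an orthonormal basis of $L^2(\mu)$, and $p_{k-1}\mapsto e_k$ identifies multiplication by $x$ with the closure of that matrix.

Extend it to a Jacobi operator $J$ on $\ell^2(\Z_{\le0})\oplus\ell^2(\Z_{>0})$ by setting $a_k=b_k=0$ for $k\le0$. Mixed words vanish on the first summand, because $Q$ does. So \eqref{cum} becomes
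\begin{equation}\label{cumJ}
\kappa_m\bigl(Y_n(f)\bigr)=\Tr C_m\bigl(f_n(J),P\bigr)\qquad(m\ge2),
\end{equation}
and the same holds for $\mu_0$.

Let $f\in\mathcal R$. Lemma \ref{comp} gives $\kappa_m(Y_n(f))-\kappa_m(Y_n^0(f))\to0$ for $m\ge2$, and the first cumulants vanish. Each cumulant is bounded in $n$ by Lemma \ref{subg}. Since moments are polynomials in the cumulants, the theorem holds for $f\in\mathcal R$. By Section \ref{s:subg} it holds for $f\in C^1_c(\R)$.
\end{proof}

\section{Proof of Theorem \ref{clt}}\label{s:clt}

Let $f\in\mathcal R$. Let $S$ be the shift $Se_k=e_{k+1}$ on $\ell^2(\Z)$, and take $J^0=b+a(S+S^{-1})$. By \eqref{cumJ} and Lemma \ref{comp}, it suffices to show that $F^0=f_n(J^0)$ satisfies
\[
\Tr C_m(F^0,P)=0\quad(m\ge3),\qquad \Tr C_2(F^0,P)\to\sigma_f^2 .
\]
We have $F^0=\sum_j\hat\phi_jS^j$, where $\hat\phi_j$ are the Fourier coefficients of the smooth even function $\phi(\theta)=f_n(b+2a\cos\theta)$.

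\emph{Higher cumulants.} Put $A=\sum_{j\ge0}\hat\phi_jS^j$ and $B=\sum_{j<0}\hat\phi_jS^j$. These bounded operators commute, and $PAQ=QBP=0$. With $A'=PAP$ and $B'=PBP$, we therefore have on $\Ran P$
\[
Pe^{tF^0}P=Pe^{tA}e^{tB}P=e^{tA'}e^{tB'} .
\]
Moreover
\[
[A',B']=PBAP-PBPAP=PBQAP=PF^0QF^0P,
\]
which is a mixed word and so has finite rank. The Baker--Campbell--Hausdorff theorem \cite[Part I, Chapter IV]{Se} says that, for $m\ge2$, the coefficient of $t^m$ in $\log(e^{tA'}e^{tB'})$ is a linear combination of the commutators
\[
[Z_1,[Z_2,\dots[Z_{m-2},[A',B']]\dots]],\qquad Z_i\in\{A',B'\}.
\]
For $m\ge3$ each of these is the commutator of a bounded operator with a finite rank operator. Hence its trace is zero.

\emph{Variance.} By Parseval's identity and $\int_{-\pi}^{\pi}\frac{\sin^2(jh/2)}{\sin^2(h/2)}\,dh=2\pi|j|$,
\begin{align*}
\Tr C_2(F^0,P)=\sum_{j\ge1}j|\hat\phi_j|^2
&=\frac1{8\pi^2}\iint_{[-\pi,\pi]^2}\frac{(\phi(\theta)-\phi(\tau))^2}{4\sin^2\frac{\theta-\tau}2}\,d\theta\,d\tau\\
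&=\frac1{4\pi^2}\iint_{[0,\pi]^2}\Bigl(\frac{\phi(\theta)-\phi(\tau)}{\cos\theta-\cos\tau}\Bigr)^2(1-\cos\theta\cos\tau)\,d\theta\,d\tau .
\end{align*}
In the last step we added the contributions of the four points $(\pm\theta,\pm\tau)$.

Put $s_0=(x_0-b)/(2a)\in(-1,1)$ and $\varepsilon=1/(2an^\alpha)$. Let $\rho(s)=(1-s^2)^{-1/2}$ for $|s|<1$, and $\rho(s)=0$ otherwise. Substituting $\cos\theta=s=s_0+\varepsilon x$ and $\cos\tau=s'=s_0+\varepsilon y$ gives
\[
\Tr C_2(F^0,P)=\frac1{4\pi^2}\iint_{\R^2}\Bigl(\frac{f(x)-f(y)}{x-y}\Bigr)^2(1-ss')\rho(s)\rho(s')\,dx\,dy .
\]
The weight $(1-ss')\rho(s)\rho(s')$ tends to $1$ pointwise. By \eqref{dom}, the integrand is at most $8[f]^2\omega_\varepsilon(x)\omega_\varepsilon(y)$, where $\omega_\varepsilon(x)=\rho(s_0+\varepsilon x)/(1+x^2)$. Now $\omega_\varepsilon\to\omega_0$ pointwise. Also $\int\omega_\varepsilon\to\int\omega_0$, because this is a Poisson integral of the integrable function $\rho$, which is continuous at $s_0$. So the majorants converge in $L^1$, and dominated convergence gives the limit $\sigma_f^2$. \qed

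\appendix
\section{A growth condition is necessary}

This appendix is not used in the proofs. It shows that Theorem A fails if boundedness of the coefficients is simply omitted, even for determinate measures that differ in only two coefficients.

Let $d\mu_0=|x|e^{-x^2}dx$. In terms of Laguerre polynomials,
\[
p^0_{2k}=(-1)^kL_k(x^2),\qquad p^0_{2k+1}=\frac{(-1)^kxL_k^{(1)}(x^2)}{\sqrt{k+1}},\qquad a^0_{2k-1}=a^0_{2k}=\sqrt k,\qquad b_k^0=0 .
\]
For $\lambda\in\{0,1\}$ and $0<t\le1$ one has $|L_k^{(\lambda)}(t)|\le Ck^\lambda\min\{1,(kt)^{-\lambda/2-1/4}\}$ \cite[Theorem 7.6.4]{Sz}. Hence (i) and (ii) hold on $[-1,1]$.

Let $\mu$ be the probability measure with the same coefficients, except that $b_1=b_2=1$. Take $x_0=0$, $\frac12<\alpha<1$, and $f\in C_c^1(\R)$ with $f\ge0$ and $f=1$ near $0$. Then
\[
\Var Y_n^0(f)\le\int f_n(x)^2K^0(x,x)\,d\mu_0(x)=O(n^{1-2\alpha})\to0 .
\]
We show that $\Var Y_n(f)$ does not tend to zero.

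\emph{The kernel.} Put $r_k=(-1)^k\sqrt k\,p_{2k-1}(x)$ and $s_k=(-1)^kp_{2k}(x)$. The recurrence reads
\[
r_1=1-x,\qquad s_1=2x-x^2,\qquad r_{k+1}=r_k-xs_k,\qquad s_{k+1}=s_k+\frac{x\,r_{k+1}}{k+1}.
\]
Let $M=\max_{k\le n}|r_k|$. For $k\le n$ and $|x|\le1$ we get
\[
|s_k|\le|x|(3+M\log n),\qquad |r_k-1|\le|x|+nx^2(3+M\log n).
\]
On the support of $f_n$ we have $nx^2\log^2n\to0$. So, uniformly there, $M=O(1)$, $r_k=1+o(1)$ and $\sum_{k\le n}s_k^2=o(1)$. Therefore $K(x,x)\sim\log n$ uniformly on that support.

\emph{The measure.} Let $G(z)=\int(x-z)^{-1}d\mu(x)$, and define $G^0$ likewise. Two steps of the continued fraction give
\[
\frac1{G^0}=-z+\frac1v,\qquad \frac1G=1-z-\frac1{1-v},
\]
with the same function $v=v(z)$. As $y\downarrow0$,
\[
G^0(iy)=iy\int_0^\infty\frac{e^{-t}\,dt}{t+y^2}\sim2iy\log(1/y).
\]
Thus $v\sim G^0$ and $G\sim-1/G^0$ at $z=iy$, so
\[
H(y):=\int\frac{d\mu(x)}{1+(x/y)^2}=y\operatorname{Im}G(iy)\sim\frac1{2\log(1/y)} .
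\]
For $g\in\{f,f^2\}$ we have $\bigl|g(t)-\frac1{1+t^2}\bigr|\le C\bigl(\frac1{1+t^2}-\frac1{1+4t^2}\bigr)$. Hence
\[
\int g(x/y)\,d\mu(x)=H(y)+O\bigl(H(y)-H(y/2)\bigr)\sim H(y).
\]

Taking $y=n^{-\alpha}$ gives $\E X_n(g_n)=\int g_n(x)K(x,x)\,d\mu(x)\to q:=1/(2\alpha)\in(0,1)$ for both choices of $g$. Since $X_n(f_n)^2\ge X_n(f_n^2)$, we conclude that
\[
\liminf_{n\to\infty}\Var Y_n(f)\ge q-q^2>0 .
\]
For this pair of measures, Theorem \ref{main} applies for every $\alpha<\frac12$, and its conclusion fails for every $\alpha\in(\frac12,1)$.

\begin{thebibliography}{99}

\bibitem{BD} J. Breuer and M. Duits, \emph{Universality of mesoscopic fluctuations for orthogonal polynomial ensembles}, Comm. Math. Phys. 342 (2016), 491--531; arXiv:1411.5205.

\bibitem{BDN} J. Breuer and M. Duits, \emph{The Nevai condition and a local law of large numbers for orthogonal polynomial ensembles}, Adv. Math. 265 (2014), 441--484.

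\bibitem{BDC} J. Breuer and M. Duits, \emph{Central limit theorems for biorthogonal ensembles and asymptotics of recurrence coefficients}, J. Amer. Math. Soc. 30 (2017), 27--66.

\bibitem{BO} J. Breuer and D. Ofner, \emph{Mesoscopic universality for circular orthogonal polynomial ensembles}, arXiv:2409.09803.

\bibitem{DJ} M. Duits and K. Johansson, \emph{On mesoscopic equilibrium for linear statistics in Dyson's Brownian motion}, Mem. Amer. Math. Soc. 255 (2018), no. 1222.

\bibitem{KMVV} A. B. J. Kuijlaars, K. T.-R. McLaughlin, W. Van Assche and M. Vanlessen, \emph{The Riemann--Hilbert approach to strong asymptotics for orthogonal polynomials on $[-1,1]$}, Adv. Math. 188 (2004), 337--398.

\bibitem{La} G. Lambert, \emph{Mesoscopic fluctuations for unitary invariant ensembles}, Electron. J. Probab. 23 (2018), no. 7, 1--33.

\bibitem{Li} W. Liu, \emph{Mesoscopic edge universality of orthogonal polynomial ensembles}, arXiv:2501.14422.

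\bibitem{Of} D. Ofner, \emph{Stability of mesoscopic fluctuations of orthogonal polynomial ensembles under sparse decaying perturbations}, arXiv:2410.07699.

\bibitem{Pa} L. Pastur, \emph{Limiting laws of linear eigenvalue statistics for unitary invariant matrix models}, arXiv:math/0608719.

\bibitem{Sc} K. Schm\"udgen, \emph{The Moment Problem}, Graduate Texts in Mathematics 277, Springer, 2017.

\bibitem{Se} J.-P. Serre, \emph{Lie Algebras and Lie Groups}, Lecture Notes in Mathematics 1500, Springer, 1992.

\bibitem{So} A. Soshnikov, \emph{The central limit theorem for local linear statistics in classical compact groups and related combinatorial identities}, Ann. Probab. 28 (2000), 1353--1370.

\bibitem{Sz} G. Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., Amer. Math. Soc., 1975.

\bibitem{Wi} H. Widom, \emph{Asymptotic behavior of block Toeplitz matrices and determinants. II}, Adv. Math. 21 (1976), 1--29.

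\end{thebibliography}
\end{document}
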